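\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{tikz}
\usepackage{algorithm}
\usepackage{algorithmic}
\usepackage{booktabs}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}{Problem}
\newtheorem*{restatedMain}{Theorem \ref{thm:main}}

\newcommand{\defn}[1]{\textbf{\emph{#1}}}
\newcommand{\miss}{\operatorname{miss}}

\title{Simpler Parallel $(\Delta+1)$-Edge Coloring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof that a simple graph with $n$ vertices, $m$ edges, and maximum degree $\Delta$ can be $(\Delta+1)$-edge colored deterministically in $O(m\Delta^2\log^2 n)$ work and $O(\Delta^2\log^2 n)$ span. This implies the main result of Fineman and Mohammadi~\cite{FM}, whose algorithm is randomized and has an extra $\log\Delta$ factor in both bounds. It also improves their deterministic bounds by at least a factor of $\Delta$. The algorithm starts from the empty coloring and repeats one three-step round, with no recursion, sampling, or conflict graph. The key is a rule for stopping Vizing fans early, under which all fans whose centers miss a common color can be rotated at once, however much they overlap.
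\end{abstract}

\section{Introduction}

An edge coloring of a simple graph $G=(V,E)$ is \defn{proper} if edges that share an endpoint have different colors. A graph of maximum degree $\Delta$ needs at least $\Delta$ colors, and by Vizing's theorem~\cite{Vizing} it never needs more than $\Delta+1$. Telling the two cases apart is NP-complete~\cite{Holyer}, so the natural algorithmic target is the palette $[\Delta+1]:=\{1,\ldots,\Delta+1\}$.

\begin{problem}[$(\Delta+1)$-Edge Coloring]\label{prob:color}
Properly color the edges of a given simple graph of maximum degree $\Delta$ with colors from $[\Delta+1]$.
\end{problem}

Sequentially, Problem~\ref{prob:color} can be solved in near-linear time with randomization~\cite{ABB1} and in almost-linear time without it~\cite{ABB2}. In the parallel setting, Fineman and Mohammadi~\cite{FM} recently achieved $O(m\Delta^2\log^2 n\log\Delta)$ work and $O(\Delta^2\log^2 n\log\Delta)$ span with high probability. Our aim is a simpler proof of this result.

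The difficulty is interference. Vizing's method colors an edge by shifting colors around one of its endpoints (rotating a \emph{fan}) and exchanging two colors along a path. A fan may share vertices with $\Theta(\Delta^2)$ other fans, and the paths may run through fans and through each other. Fineman and Mohammadi therefore extract a set of operations that do not interfere. They randomize missing colors one bit at a time, draw a random matching of the palette, subsample the edges it activates, and then detect and remove the remaining conflicts. We show that overlapping fans need not be separated at all.

\paragraph{Color reduction.}
The theorems of~\cite{FM} are first proved for the following problem, and are carried over to Problem~\ref{prob:color} by a divide-and-conquer scheme based on Euler tours.

\begin{problem}[Color reduction]\label{prob:reduce}
Turn a proper $(\Delta+k)$-edge coloring of a simple graph of maximum degree $\Delta$, where $k>1$ is a constant, into a proper $(\Delta+k-1)$-edge coloring.
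\end{problem}

That scheme ensures that the uncolored edges always form a matching. Our argument works for any set of uncolored edges, so we solve Problem~\ref{prob:color} directly.

\subsection*{Results}

\begin{theorem}[$(\Delta+1)$-Edge Coloring]\label{thm:main}
Problem~\ref{prob:color} can be solved deterministically on a CREW PRAM in $O(m\Delta^2\log^2 n)$ work and $O(\Delta^2\log^2 n)$ span.
\end{theorem}

\begin{corollary}[Color reduction]\label{cor:reduce}
Problem~\ref{prob:reduce} can be solved deterministically within the same bounds.
\end{corollary}

The corollary is immediate, because $\Delta+1\le\Delta+k-1$. A CREW algorithm runs unchanged on a CRCW PRAM, so these statements imply Theorems~1 and~2 and Corollary~3 of~\cite{FM}. The only results we use without proof are parallel sorting and prefix sums.

\subsection*{Overview of the Algorithm}

A round has three steps. It first picks a color $\alpha$ and a \emph{batch} containing an $\Omega(1/\Delta)$ fraction of the uncolored edges. Each edge of the batch has its own \emph{center}, an endpoint that misses $\alpha$, and a \emph{target} color missing at its other endpoint. The edge is \emph{blocked} if a path colored with $\alpha$ and the target joins its endpoints. The second step rotates fans so that no edge of the batch is blocked. The third step takes the most common target $\beta$, adds the edges with that target to the edges colored $\alpha$ or $\beta$, and recolors the resulting paths and cycles. Each of the two choices of a color loses a factor $O(\Delta)$, and only a factor of two is lost elsewhere. Hence $O(\Delta^2\log n)$ rounds suffice.

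\paragraph{Why overlapping fans do no harm.}
We extend a fan past a leaf only if the two-colored path from that leaf leads back to the fan's center. A path has only one far end, so at most one fan can use any given missing color of a leaf. Moreover, each step of the rotation just moves the gap in a cycle formed by such a path and one further edge. The two-colored components therefore keep their vertex sets, and tests made before the rotation remain valid after it. Many fans may still stop at the same leaf. Each of them frees a color there whose path leads to its own center, and so to no other center. It hands this color to the next fan as a target.

\subsection*{Related Work}

Karloff and Shmoys~\cite{KS} gave a parallel algorithm for Problem~\ref{prob:color} with span polynomial in $\Delta$ and $\log n$. The dependence on $\Delta$ was lowered by Liang, Shen, and Hu~\cite{LSH}, by Elkin and Khuzman~\cite{EK}, and by Fineman and Mohammadi~\cite{FM}. Most recently, Giliberti, Hajiaghayi, and Yun~\cite{GHY} obtained deterministic span $\tilde O(\min\{\Delta,\sqrt n\})$, where $\tilde O$ hides factors polylogarithmic in $n$. This span is better than ours for large $\Delta$. Their algorithm uses $O(n^3\Delta)$ processors, however, so their theorem does not give the work bound of~\cite{FM}. Its proof combines a recursive decomposition, balancing of missing colors, and a derandomized choice of rotations. Table~\ref{tab:related} lists the recent bounds.

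\begin{table}[t]
\centering\small
\begin{tabular}{lccc}
\toprule
\textbf{Algorithm} & \textbf{Work} & \textbf{Span} & \\
\midrule
Elkin and Khuzman~\cite{EK} & $O(m\Delta^5\log^4 n)$ & $O(\Delta^4\log^4 n)$ & Det.\\
Fineman and Mohammadi~\cite{FM} & $O(m\Delta^3\log^2 n)$ & $O(\Delta^3\log^4 n)$ & Det.\\
Fineman and Mohammadi~\cite{FM} & $O(m\Delta^2\log^2 n\log\Delta)$ & $O(\Delta^2\log^2 n\log\Delta)$ & Rand.\\
Giliberti et al.~\cite{GHY} & $\tilde O(n^3\Delta\min\{\Delta,\sqrt n\})$ & $\tilde O(\min\{\Delta,\sqrt n\})$ & Det.\\
This paper & $O(m\Delta^2\log^2 n)$ & $O(\Delta^2\log^2 n)$ & Det.\\
\bottomrule
\end{tabular}
\caption{Recent parallel algorithms for Problem~\ref{prob:color}. For~\cite{EK,GHY}, work is processors times span.}
\label{tab:related}
\end{table}

Several of our ingredients come from earlier work. Fans are due to Vizing, and arguments about leaves joined to the center by two-colored paths are classical~\cite{SSTF}. Gabow et al.~\cite{GNKLT} treat together the fans whose centers miss one color, and they exploit two uncolored edges that meet at a vertex. Reserving distinct missing colors for the uncolored edges at a vertex follows the separable collections of Assadi et al.~\cite{ABB1}. Elkin and Khuzman~\cite{EK} compute a fan as a path in an auxiliary digraph. The closest work is~\cite{GHY}, which also rotates fans before recoloring along paths. It observes that moving the center's edge to the far end of its two-colored path preserves the vertex set of that path. It also contains our final recoloring step: Lemma~\ref{lem:color} is their odd-cycle argument with a weaker constant. They apply these ideas to vertex-disjoint fans, which must first be found. Our contribution is Lemma~\ref{lem:rotate}, which unblocks an entire batch without any disjointness assumption.

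\subsection*{Roadmap}

Section~\ref{sec:prelim} fixes notation and the parallel model. Section~\ref{sec:alg} analyzes the three steps of a round and proves Theorem~\ref{thm:main}. Appendix~\ref{sec:appendix} implements two routine subroutines.

\section{Preliminaries}\label{sec:prelim}

The input is the edge list of a simple graph $G=(V,E)$ with $n$ vertices, none of them isolated, $m$ edges, and maximum degree $\Delta$. A \defn{partial coloring} is a map $\chi:E\to[\Delta+1]\cup\{\bot\}$ that is proper on the edges not mapped to $\bot$. The edges mapped to $\bot$ are \defn{uncolored}, and $\lambda_\chi$ is their number. We write $\miss_\chi(v)$ for the set of colors \defn{missing} at $v$, that is, the colors on no edge at $v$.

Each round fixes one color $\alpha$. For a color $c$, let $H_\chi(c)$ be the spanning subgraph formed by the edges colored $\alpha$ or $c$. Its components are paths (possibly single vertices) and even cycles. Vertices $x$ and $y$ are \defn{$c$-linked}, written $x\sim_c y$, if they lie in the same component of $H_\chi(c)$.

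\begin{observation}\label{obs:path}
Suppose that $u\ne v$, $\alpha\in\miss_\chi(u)$, $c\in\miss_\chi(v)$, and $u\sim_c v$. Then $c\ne\alpha$, and the component of $H_\chi(c)$ containing $u$ is a path from $u$ to $v$ whose first edge has color $c$. On this path, only $u$ misses $\alpha$ and only $v$ misses $c$.
\end{observation}

\begin{proof}
The vertex $u$ has an edge in $H_\chi(c)$ but none of color $\alpha$, so that edge has color $c\ne\alpha$. Likewise, the only edge of $H_\chi(c)$ at $v$ has color $\alpha$. Thus $u$ and $v$ are the two ends of a path component, and its inner vertices have edges of both colors.
\end{proof}

\paragraph{Parallel model.}
We use the CREW PRAM with $\Theta(\log n)$-bit words. \defn{Work} counts all operations, and \defn{span} is the parallel running time. Call a computation \defn{fast} if it is deterministic and takes $O(m\log n)$ work and $O(\log n)$ span. Sorting $O(m)$ records is fast~\cite{Cole}, as are prefix sums over them~\cite{JaJa} and $O(m)$ simultaneous binary searches. In particular, after sorting the triples $(x,\chi(xy),y)$, it is fast to answer $O(m)$ queries of the form ``which edge at $x$, if any, has color $c$?'' The next two lemmas follow from pointer doubling and are proved in Appendix~\ref{sec:appendix}.

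\begin{lemma}\label{lem:paths}
Let $H$ have size $O(m)$ and be either a digraph with all in- and out-degrees at most one, or a simple graph of maximum degree at most two. It is fast to list the paths and cycles that make up $H$, each in order of traversal.
\end{lemma}

\begin{lemma}\label{lem:links}
Given $\chi$, $\alpha$, and $O(m)$ triples $(u,v,c)$ with $u\ne v$ and $\alpha\in\miss_\chi(u)$, it is fast to decide for every triple whether $u\sim_c v$.
\end{lemma}

\section{Building Blocks and the Algorithm}\label{sec:alg}

The three steps of a round create, repair, and use the following object.

\begin{definition}[Batch]\label{def:batch}
An \defn{$\alpha$-batch} for $\chi$ is a set $A$ of uncolored edges. Each $e\in A$ is oriented as $(u,v)$, with \defn{center} $u$ and \defn{leaf} $v$, and has a \defn{target} color $\tau(e)\ne\alpha$, such that:
\begin{enumerate}[label=(\arabic*)]
\item the centers are distinct and miss $\alpha$;
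\item each target is missing at the leaf of its edge, and edges with the same leaf have different targets.
\end{enumerate}
An edge $e=(u,v)\in A$ is \defn{blocked} if $u\sim_{\tau(e)}v$, and $A$ is \defn{unblocked} if none of its edges is blocked. A choice of \defn{spare colors} for $A$ gives every vertex $v$ a color $\varphi(v)\in\miss_\chi(v)$ that is not the target of any edge with leaf $v$.
\end{definition}

\subsection{Selecting a Batch}

\begin{lemma}\label{lem:select}
Given a partial coloring $\chi$, it is fast to find a color $\alpha$, an $\alpha$-batch $A$ with $|A|\ge\lambda_\chi/(\Delta+1)$, and spare colors for $A$.
\end{lemma}

\begin{proof}
A vertex $x$ with $d$ uncolored edges misses at least $d+1$ of the colors $1,\ldots,\deg(x)+1$. Let $x$ label its ends of these edges with $d$ distinct missing colors, and keep one more as $\varphi(x)$. Orient the uncolored edges arbitrarily from center to leaf. Let $\alpha$ be the most common label at the center end, and let $A$ consist of the edges with that label there. Then $|A|\ge\lambda_\chi/(\Delta+1)$, and the centers of $A$ are distinct and miss $\alpha$. The target of an edge is its label at the leaf $v$, except that if this label is $\alpha$, we first exchange it with $\varphi(v)$. The labels at each vertex and its spare color remain distinct and missing, as required.

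For the cost, we test $\sum_x(\deg(x)+1)=O(m)$ colors, match missing colors with edges by prefix sums, and find $\alpha$ by sorting.
\end{proof}

\subsection{Rotating Overlapping Fans in Parallel}

Fix an $\alpha$-batch $A$ for $\chi$ with spare colors $\varphi$, and let $e=(u,v_0)\in A$. Define a digraph $D_u$ whose nodes are $v_0$ and the neighbors joined to $u$ by colored edges. Give each node a missing color by setting $c(v_0):=\tau(e)$, and $c(v):=\varphi(v)$ for $v\ne v_0$. Draw an arc
\[
v\to w\qquad\text{whenever}\qquad u\sim_{c(v)}v\quad\text{and}\quad\chi(uw)=c(v).
\]
Out-degrees are at most one because $\chi$ is proper. In-degrees are also at most one: if $v\to w$, then by Observation~\ref{obs:path}, $v$ is the far end of the path of $H_\chi(\chi(uw))$ that starts at $u$. No arc enters $v_0$, since $uv_0$ is uncolored. So the component of $v_0$ in $D_u$ is a directed path $v_0,v_1,\ldots,v_\ell$, which we call the \defn{fan} $F_u$. Writing $c_i:=c(v_i)$, we have
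\begin{equation}\label{eq:fan}
u\sim_{c_i}v_i\ \text{ and }\ \chi(uv_{i+1})=c_i\quad\text{for }0\le i<\ell,
\qquad\qquad u\not\sim_{c_\ell}v_\ell .
\end{equation}
The last relation holds because otherwise $u$ would have an edge of color $c_\ell$ by Observation~\ref{obs:path}, and an arc would leave $v_\ell$. To \defn{rotate} $F_u$ is to give $uv_i$ the color $c_i$ for each $i<\ell$ and to leave $uv_\ell$ uncolored. If $\ell=0$, nothing changes.

\begin{figure}[t]
\centering
\begin{tikzpicture}[v/.style={circle,draw,fill=white,inner sep=2pt},line width=0.4mm]
\begin{scope}
\node[v,label=left:{$u$}] (u) at (0,0) {};
\node[v,label=above:{$v_{i+1}$}] (w) at (1.4,0.8) {};
\node[v] (x) at (3.2,0.8) {};
\node[v] (y) at (3.2,-0.8) {};
\node[v,label=below:{$v_i$}] (z) at (1.4,-0.8) {};
\draw[blue] (u) -- node[above left] {$c$} (w);
\draw[red] (w) -- node[above] {$\alpha$} (x);
\draw[blue] (x) -- node[right] {$c$} (y);
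\draw[red] (y) -- node[below] {$\alpha$} (z);
\draw[dotted] (u) -- (z);
\end{scope}
\draw[->] (4.3,0) -- (5.3,0);
\begin{scope}[xshift=6.5cm]
\node[v,label=left:{$u$}] (u2) at (0,0) {};
\node[v,label=above:{$v_{i+1}$}] (w2) at (1.4,0.8) {};
\node[v] (x2) at (3.2,0.8) {};
\node[v] (y2) at (3.2,-0.8) {};
\node[v,label=below:{$v_i$}] (z2) at (1.4,-0.8) {};
\draw[dotted] (u2) -- (w2);
\draw[red] (w2) -- node[above] {$\alpha$} (x2);
\draw[blue] (x2) -- node[right] {$c$} (y2);
\draw[red] (y2) -- node[below] {$\alpha$} (z2);
\draw[blue] (u2) -- node[below left] {$c$} (z2);
\end{scope}
\end{tikzpicture}
\caption{The effect of a rotation on $H_\chi(c)$, where $c=c_i$ and $i<\ell$. The dotted edge is not in the two-colored subgraph. The component remains a path on the same vertices.}
\label{fig:shift}
\end{figure}

\begin{lemma}\label{lem:rotate}
Given an $\alpha$-batch $A$ for $\chi$ with spare colors, it is fast to find a partial coloring $\chi'$ with $\lambda_{\chi'}=\lambda_\chi$ and an unblocked $\alpha$-batch $A'$ for $\chi'$ with $|A'|=|A|$.
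\end{lemma}

\begin{proof}
Obtain $\chi'$ by rotating all fans at once, and let $A'$ consist of the edges $(u,v_\ell)$, one for each fan. This is well defined. In a fan with $\ell\ge1$, every $v_i$ has an edge of color $\alpha$, by \eqref{eq:fan} and Observation~\ref{obs:path}, so no $v_i$ is a center. In a fan with $\ell=0$, the only edge is its own edge of $A$. Hence no edge $uv_i$ belongs to two fans, and so $|A'|=|A|$ and $\lambda_{\chi'}=\lambda_\chi$. No edge gains or loses the color $\alpha$, so the centers still miss $\alpha$.

\smallskip
\emph{The components keep their vertex sets.}
Fix a color $c\ne\alpha$. For each fan $F_u$ and index $i<\ell$ with $c_i=c$, the color $c$ moves from $uv_{i+1}$ to $uv_i$, and these are the only changes to $H_\chi(c)$. By Observation~\ref{obs:path}, the component of $u$ is a path $u,v_{i+1},\ldots,v_i$. The move turns it into the alternating path $v_{i+1},\ldots,v_i,u$ (Figure~\ref{fig:shift}). Different moves act on different components, since the component determines $u$ as its only vertex missing $\alpha$, and $v_i$ as its only vertex missing $c$. As $c$ was arbitrary, we conclude:
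\begin{enumerate}[label=(\alph*)]
\item $\chi'$ is proper, and every relation $\sim_c$ is the same for $\chi'$ as for $\chi$;
\item for every fan and every $i<\ell$, the color $c_i$ stops being missing at $v_i$ and becomes missing at $v_{i+1}$, and there are no other changes to missing colors.
\end{enumerate}

\smallskip
\emph{The new targets.}
An edge whose fan has $\ell=0$ keeps its target. To treat the other edges, fix a vertex $w$, and let $u_1,\ldots,u_r$ be the centers whose fans contain $w$ as some $v_i$ with $i\ge1$. Such a fan \defn{stops} at $w$ if $i=\ell$ and \defn{passes} $w$ otherwise. The center of a fan that passes $w$ is $\varphi(w)$-linked to $w$, so by Observation~\ref{obs:path} at most one fan passes $w$. If there is one, number its center first. Put
\[
\gamma_0:=\varphi(w),\qquad \gamma_j:=\chi(u_jw)\quad\text{for }1\le j\le r.
\]
If $F_{u_j}$ stops at $w$, give the edge $(u_j,w)\in A'$ the target $\gamma_{j-1}$. This color is not $\alpha$, because $w$ has an edge of color $\alpha$ and no center does.

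Under $\chi$, the colors $\gamma_1,\ldots,\gamma_r$ appear on distinct edges at $w$, whereas $\gamma_0$ and the old targets at $w$ are distinct missing colors. So all these colors are different, and the edges of $A'$ with leaf $w$ have different targets. It remains to check that each such edge has a target missing at $w$ under $\chi'$ and is not blocked. There are three cases.
\begin{itemize}
\item \emph{Its fan has $\ell=0$.} Any other fan can use up at $w$ only $\varphi(w)$ or its own old target, so the target stays missing by~(b). The edge is not blocked, by \eqref{eq:fan} and~(a).
\item \emph{The edge is $(u_1,w)$.} Then no fan passes $w$, so the target $\varphi(w)$ stays missing by~(b). Again the edge is not blocked, by \eqref{eq:fan} and~(a).
\item \emph{The edge is $(u_j,w)$ with $j\ge2$.} The target $\gamma_{j-1}$ is missing at $w$ by~(b). It was the color of $u_{j-1}w$, so $u_{j-1}\sim_{\gamma_{j-1}}w$, and this persists by~(a). By Observation~\ref{obs:path} for $\chi'$, no other vertex of that component misses $\alpha$. Hence $u_j\not\sim_{\gamma_{j-1}}w$.
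\end{itemize}

\smallskip
\emph{Cost.}
The centers are distinct, so the digraphs $D_u$ have at most $2m$ nodes in total. Lemma~\ref{lem:links} and color lookups give their arcs, and Lemma~\ref{lem:paths} gives the fans. Each fan edge then sets its own color. One sort of the fan edges produces all the lists $u_1,\ldots,u_r$, and with them the new targets.
\end{proof}

\subsection{Coloring an Unblocked Batch}

The last step is the odd-cycle argument of~\cite{GHY}, for which we include a proof.

\begin{lemma}\label{lem:color}
Given an unblocked $\alpha$-batch $A$ for $\chi$, it is fast to find a partial coloring with at most $\lambda_\chi-|A|/(2\Delta)$ uncolored edges.
\end{lemma}

\begin{proof}
Let $\beta$ be the most common target, and let $B\subseteq A$ be the set of edges with target $\beta$, so that $|B|\ge|A|/\Delta$. Let $Q$ be $H_\chi(\beta)$ together with the edges of $B$. By Definition~\ref{def:batch}, a vertex $x$ meets at most one edge that is colored $\alpha$ or is an edge of $B$ with center $x$. It also meets at most one edge that is colored $\beta$ or is an edge of $B$ with leaf $x$. Thus $Q$ has maximum degree at most two.

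Recolor every path and cycle of $Q$ alternately with $\alpha$ and $\beta$, leaving one edge of each odd cycle uncolored. The result is proper, because neither color appears outside $Q$. An odd cycle of $Q$ contains an edge of $B$, since $H_\chi(\beta)$ has no odd cycle. It cannot contain exactly one, since the rest of the cycle would then block that edge. So there are at most $|B|/2$ odd cycles, and the number of uncolored edges drops by at least $|B|/2$. We find $\beta$ by sorting and recolor $Q$ using Lemma~\ref{lem:paths}.
\end{proof}

\subsection{Complete Algorithm and its Analysis}

Algorithm~\ref{alg:main} repeats the three steps until every edge is colored.

\begin{algorithm}[ht]
\caption{Deterministic $(\Delta+1)$-edge coloring}\label{alg:main}
\begin{algorithmic}[1]
\STATE \textbf{Input:} a graph $G$ with any partial coloring $\chi$, for example the empty one
\WHILE{$\lambda_\chi>0$}
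  \STATE select a color $\alpha$, an $\alpha$-batch $A$, and spare colors (Lemma~\ref{lem:select})
  \STATE rotate all fans of $A$ and assign the new targets (Lemma~\ref{lem:rotate})
  \STATE recolor with $\alpha$ and the most common target $\beta$ (Lemma~\ref{lem:color})
\ENDWHILE
\STATE \textbf{return} $\chi$
\end{algorithmic}
\end{algorithm}

\begin{restatedMain}
Starting from any partial coloring, Algorithm~\ref{alg:main} returns a proper $(\Delta+1)$-edge coloring in $O(m\Delta^2\log^2 n)$ work and $O(\Delta^2\log^2 n)$ span.
\end{restatedMain}

\begin{proof}
By Lemmas~\ref{lem:select}, \ref{lem:rotate}, and~\ref{lem:color}, a round keeps the coloring proper and reduces $\lambda_\chi$ by at least $\lambda_\chi/(2\Delta(\Delta+1))$. After $t$ rounds,
\[
\lambda_\chi\le m\exp\!\left(-\frac{t}{2\Delta(\Delta+1)}\right),
\]
which is below one as soon as $t>2\Delta(\Delta+1)\ln m$. There are therefore $O(\Delta^2\log n)$ rounds, and each takes $O(m\log n)$ work and $O(\log n)$ span.
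\end{proof}

\appendix
\section{Additional Details}\label{sec:appendix}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:paths}}]
A digraph with in- and out-degrees at most one is a collection of linear and circular linked lists. In $O(\log n)$ steps of pointer doubling, each of $O(m)$ work, every node learns whether its list is circular and, if so, the smallest node on it. Cut each circular list after its smallest node. A second pass of pointer doubling gives every node the last node of its list and its distance from that node. Sorting by these two values lists all paths and cycles in order.

For an undirected graph, replace each edge by two opposite arcs. Let the successor of $(x,y)$ be the arc $(y,z)$ with $z\ne x$, if there is one; successors are found by sorting. Each component with an edge becomes two lists of arcs, one in each direction. Apply the directed case, and let every edge keep the arc whose list has the smaller last element.
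\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:links}}]
If $c=\alpha$, the answer is no, since $u$ is isolated in $H_\chi(\alpha)$. For $c\ne\alpha$, let $H'_c$ consist of the edges of color $c$ and the edges of color $\alpha$ that share an endpoint with one of them. Each edge of color $c$ accounts for at most three edges of $H'_c$, so the disjoint union of all the graphs $H'_c$ has at most $3m$ edges. Build this union, on vertices named $(x,c)$, by looking up the edges of color $\alpha$ at both ends of every other colored edge and removing duplicates by sorting. Label its components using Lemma~\ref{lem:paths}.

A component of $H_\chi(c)$ that contains an edge of color $c$ lies entirely in $H'_c$, because its colors alternate. Since $u$ misses $\alpha$, its component is either of this kind or a single vertex. Hence $u\sim_c v$ if and only if $(u,c)$ and $(v,c)$ both occur in the union and have the same label. Two binary searches per triple decide this.
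\end{proof}

\end{document}
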